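\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Et}{\operatorname{\acute{E}t}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
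\newcommand{\mild}{\mathrm{mild}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The target of the relative \'etale realization]{The Target of the Relative \'Etale Realization of Motivic Spaces and the K\"unneth Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi and Elmanto constructed an \'etale realization functor from motivic spaces over a scheme $S$ to pro-objects in the $\infty$-category $S_{\bA^1}$ of $\bA^1$-invariant sheaves on the small \'etale site of $S$.

In the first part of this paper we determine all truncated objects of $S_{\bA^1}$, for every scheme $S$, with no finiteness, torsion or nilpotence hypothesis. In mixed characteristic the answer is not ``the sheaves prime to the residue characteristics'': over $\bZ$, every $BG$ and $K(\bZ,2)$ are invariant, while $K(\bZ/p,2)$ and $K(\bZ,3)$ are not. The criterion fails in both directions for sheaves that are not truncated.

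We then find the largest part of the truncated target in which the realization satisfies a K\"unneth formula, and show that there the realization of a smooth scheme is pro-constructible. The whole protruncated realization satisfies the K\"unneth formula if and only if $S$ has equal characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection{Motivation}
Let $F$ be a sheaf of spaces on the small \'etale site of a scheme $S$. For an $S$-scheme $X$, write $F(X)$ for the space of global sections of the pullback of $F$ to $X$. Following \cite[Definition 4.32]{CE}, let $S_{\bA^1}\subset\Shv(S_\et)$ consist of those $F$ for which $F(X)\to F(\bA^1_X)$ is an equivalence for every smooth $S$-scheme $X$. The main theorem of Carchedi and Elmanto \cite[Theorem 1.1]{CE} provides a colimit preserving functor
\[
\Et^S_{\bA^1}\colon \Spc(S)\longrightarrow \Pro(S_{\bA^1})
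\]
on motivic spaces, which refines Isaksen's realization \cite{Is}. It sends a smooth scheme $X$ to the pro-object corepresenting $F\mapsto F(X)$.

This leaves two questions. First, the target is defined by the property that makes the functor exist, so the theorem says only as much as one knows about $S_{\bA^1}$. Families of examples are given in \cite{CE}, but no description. Second, there is no K\"unneth formula; its absence is named in \cite[\S1]{CE} as the obstacle to a direct $\bP^1$-stabilization. We answer both questions for truncated sheaves, that is, for the \emph{protruncated} realization. This is the level at which \'etale homotopy types have usually been studied since \cite{AM}.

\subsubsection{What is proved here?}
Call a space \textbf{$p$-null} if, at every base point, $\pi_1$ has no element of order $p$ and $\pi_n$ is uniquely $p$-divisible for $n\geq2$. Call a point $x$ of a scheme $S$ \textbf{$p$-adic} if it is the image of the generic point under a map $\Spec W\to S$, where $W$ is a rank one valuation ring of mixed characteristic $(0,p)$. If $S$ is locally Noetherian, these are the points of characteristic $0$ that specialize to characteristic $p$. We write $S_{(s)}$ for the strict localization at a geometric point $s$.

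\begin{theorem}\label{thm:main1}
Let $S$ be any scheme. A truncated sheaf $F\in\Shv(S_\et)$ belongs to $S_{\bA^1}$ if and only if the following hold for every geometric point $s$ of characteristic $p>0$ and every $a\in F_s=F(S_{(s)})$.
\begin{itemize}
\item[(A)] The fiber of $F_s\to F(S_{(s)}[1/p])$ over the image of $a$ is $p$-null.
\item[(B)] For every $p$-adic point $x$ of $S_{(s)}$, the loop space $\Omega_aF_x$ is $p$-null.
\end{itemize}
\end{theorem}

Here are some special cases.
\begin{enumerate}
\item If $S$ is a $\bQ$-scheme, there is no condition. The protruncated relative \'etale homotopy type is then a motivic invariant without any localization.
\item If $S$ is an $\bF_p$-scheme, the condition is that all stalks be $p$-null.
\item If $S=\Spec\bZ$, a truncated constant sheaf is invariant if and only if $\pi_2$ is torsion free and $\pi_n$ is a $\bQ$-vector space for $n\geq3$. There is no condition on $\pi_1$.
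\item Cohomology with coefficients in an abelian sheaf is $\bA^1$-invariant in all degrees as soon as it is so in degrees $\le3$, and $3$ cannot be lowered.
\end{enumerate}
The main point of the proof is the necessity of (B). It rests on Theorem \ref{thm:nonvan}: if $R$ is strictly henselian with residue characteristic $p$, and an abelian sheaf $A$ has $p$-torsion at a $p$-adic point, then $H^2(\bA^1_R,A)\neq0$.

\subsubsection{The K\"unneth formula}
For $x\in S$, let $\cP_x$ be the set of positive residue characteristics of the specializations of $x$. Call a truncated sheaf $F$ \textbf{mild} if $F_x$ is $p$-null for all $x$ and all $p\in\cP_x$. Mild sheaves form a full subcategory $S_\mild\subset S_{\bA^1}$ (Proposition \ref{prop:mild}).

Let $\cC\subset\Shv(S_\et)$ be an accessible full subcategory closed under finite limits. Write $\Et_\cC(X)\in\Pro(\cC)$ for the pro-object corepresenting $F\mapsto F(X)$. If $\cC\subset S_{\bA^1}$, this is the localization of $\Et^S_{\bA^1}(X)$ at $\cC$, so $\Et_\cC$ extends to a colimit preserving functor on $\Spc(S)$. Say that $\Et_\cC$ \textbf{satisfies the K\"unneth formula} if
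\[
\Et_\cC(X\times_SY)\longrightarrow\Et_\cC(X)\times\Et_\cC(Y)
\]
is an equivalence for all smooth, finitely presented $S$-schemes $X$ and $Y$.

\begin{theorem}\label{thm:main2}
Let $S$ be a quasicompact quasiseparated scheme.
\begin{enumerate}
\item If $X$ is smooth and finitely presented over $S$, then $\Et_{S_\mild}(X)$ is a pro-system of constructible sheaves. Its stalk at $x$ is the profinite \'etale homotopy type of the geometric fiber $X_x$, completed away from $\cP_x$.
\item $\Et_{S_\mild}$ satisfies the K\"unneth formula.
\item Conversely, if $\cC$ is also closed under finite coproducts and $\Et_\cC$ satisfies the K\"unneth formula, then every truncated object of $\cC$ is mild.
\item The protruncation of $\Et^S_{\bA^1}$ satisfies the K\"unneth formula if and only if no point of $S$ of characteristic $0$ specializes to positive characteristic. In that case it preserves finite products of compact motivic spaces.
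\end{enumerate}
\end{theorem}

The $\infty$-topoi in \cite{CE} are not hypercompleted, and truncation cannot be dropped from Theorem \ref{thm:main1}. The constant sheaf $S^2$ is invariant over $\overline{\bF}_p$, and the constant sheaf $\Omega^\infty(KU/2)$ is not invariant over $\bC$ (\S\ref{subsec:untrunc}). In mixed characteristic we show that the K\"unneth formula also fails for $\Et^S_{\bA^1}$ itself. We do not decide whether it holds for this untruncated functor in equal characteristic.

\subsubsection{The landscape of earlier results}
\begin{enumerate}
\item Homotopy invariance and smooth base change for torsion coefficients prime to the residue characteristics are in \cite[XV, XVI]{SGA4}. Haine, Holzschuh and Wolf \cite{HHW} extended smooth base change to torsion sheaves of spaces. A version for non-torsion abelian sheaves is in \cite[Theorem A.1.2]{Liu}. The preliminary Proposition \ref{prop:mild} is a variant of these results, proved by the classical reduction to geometric points.
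\item The Artin--Schreier obstruction in characteristic $p$ appears in \cite[\S4.3]{MV}. Over a perfect field, a homotopy invariant \'etale sheaf with transfers is strictly invariant exactly when it is a $\bZ[1/p]$-module \cite{BVK}. Vanishing theorems at the characteristic are due to Bachmann and Hoyois \cite{Ba2} for spectra, and to Mattis \cite{Ma} for certain nilpotent spaces. These concern $\bF_p$-schemes.
\item For $\ell$ invertible on $S$, Bachmann's rigidity theorem \cite{Ba1,Ba2} gives a symmetric monoidal $\ell$-complete realization of motivic spectra; see also \cite{RTW}. Mattis \cite{Ma} constructs an unstable $\ell$-complete realization for nilpotent $2$-effective motivic spaces over a perfect field of finite cohomological dimension.
\item K\"unneth formulas for completed homotopy types over a field are proved in \cite{Or,Ho,HHW}. Base change for relative homotopy types with abelian coefficients is studied in \cite{ACS}. Theorem \ref{thm:main2}(1) is a relative form of the profiniteness theorem of \cite{AM}.
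\item For $\bZ/p$ over a discrete valuation ring, the classes in Theorem \ref{thm:nonvan} are instances of the $p$-adic vanishing cycles of Bloch and Kato \cite{BK}. For arbitrary sheaves and rings we adapt Bishop's construction of peak points \cite{Bi}.
\end{enumerate}
I know of no earlier classification of invariant sheaves in mixed characteristic, nor of a converse like Theorem \ref{thm:main2}(3).

\subsection{Overview}
Section \ref{sec:prelim} collects facts about truncated sheaves and $p$-null spaces. Section \ref{sec:padic} proves one vanishing and one non-vanishing theorem for abelian sheaves. Theorem \ref{thm:main1} and its consequences are proved in Section \ref{sec:target}, and Theorem \ref{thm:main2} in Section \ref{sec:kunneth}.

\subsection{Conventions}
\begin{enumerate}
\item A sheaf is \emph{truncated} if it is $n$-truncated for some $n$. A functor on truncated sheaves is \emph{finitary} if it preserves filtered colimits of $n$-truncated sheaves for every $n$.
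\item A point of a scheme is made geometric by choosing an algebraic closure of its residue field. ``Qcqs'' means quasicompact and quasiseparated.
\item A space $K$ also denotes the constant sheaf. A section in $K(X)$ is \emph{constant} if its class comes from $\pi_0K$.
\item For a set of primes $\Sigma$, \emph{$\Sigma$-null} means $p$-null for all $p\in\Sigma$. Every space is $0$-null.
\item Pro-objects are regarded as accessible left exact functors, as in \cite[\S2.1]{CE}. The truncated objects of $S_{\bA^1}$ and the mild sheaves form accessible categories: each is cut out of the truncated sheaves by asking that a set of natural transformations of accessible functors be invertible.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Truncated \'etale sheaves}
We use the following standard facts; see \cite[\S\S1--2]{HHW} and \cite[\S A.2.3]{SAG}.

Equivalences of truncated sheaves are detected on stalks. If $X$ is qcqs, then $F\mapsto F(X)$ is finitary. If $X=\lim X_i$ is a cofiltered limit of qcqs schemes along affine maps and $F$ is truncated, then $F(X)=\colim F(X_i)$; we call this \emph{continuity}. In particular $(g_*G)_s=G(T\times_SS_{(s)})$ for a qcqs map $g\colon T\to S$ and truncated $G$, and finite pushforward commutes with base change. The totalization of a cosimplicial $n$-truncated object is a finite limit.

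Let $X\to S$ be smooth, let $x$ be a geometric point over $s$, and let $t$ be a geometric point of $S_{(s)}$. The scheme $X_{(x)}\times_{S_{(s)}}t$ is called a \emph{Milnor fiber} at $s$. If $M$ is such a Milnor fiber, or $M=\bA^1_s$, then by \cite[XV, 2.1 and 2.2]{SGA4}
\begin{equation}\label{eq:sga}
M\text{ is nonempty and connected},\quad H^1(M,G)=*,\quad H^i(M,\bZ/\ell)=0\ \ (i>0)
\end{equation}
for all finite groups $G$ and primes $\ell$ with $|G|$ and $\ell$ invertible at $s$. A Milnor fiber is a connected limit of smooth affine $t$-schemes along \'etale maps, so it is normal and integral.

\subsection{Null spaces and normal schemes}
Let $\bM_p=S^1\cup_pe^2$. Since $\Map_*(\bM_p,K)$ is the fiber of the $p$-th power map of $\Omega K$, a space $K$ is $p$-null exactly when $K\to K^{\bM_p}$ is an equivalence. As $\bM_p$ is finite, $p$-null spaces are closed under limits and filtered colimits. For the same reason, if a truncated sheaf $F$ has $p$-null stalks, then $F(X)$ is $p$-null for every $X$.

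Let $M$ be a normal integral qcqs scheme with generic point $\eta$. Its strict localizations are integral. Hence $L=\eta_*\eta^*L$ for every locally constant sheaf of sets $L$. Galois orbits are finite, so every torsor on $M$ under a discrete group reduces to a finite subgroup. Higher Galois cohomology is torsion, so $L=R\eta_*\eta^*L$ and $H^i(M,L)=0$ for $i>0$ when $L$ is a local system of $\bQ$-vector spaces.

For a set of primes $\Sigma$, let $\widehat M_\Sigma$ be the pro-object in $\pi$-finite $\Sigma$-null spaces that corepresents $K\mapsto K(M)$. This is the profinite homotopy type of $M$ completed away from $\Sigma$.

\begin{lemma}\label{lem:normal}
Let $M$ be a finite disjoint union of normal integral qcqs schemes. Then $\Map(\widehat M_\Sigma,K)\simeq K(M)$ for every truncated $\Sigma$-null space $K$. In particular, if $M$ is as in \eqref{eq:sga} and $s$ has characteristic $p\ge0$, then $K\simeq K(M)$ for every truncated $p$-null $K$.
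\end{lemma}

\begin{proof}
We may assume that $M$ and $K$ are connected. If $K=BG$, both sides classify continuous homomorphisms $\pi_1M\to G$, since finite subgroups of $G$ have order prime to $\Sigma$.

By induction on the Postnikov tower of $K$, it remains to show that $H^*(\widehat M_\Sigma,L)\cong H^*(M,L)$. Here $L$ is a local system of $\bZ[\Sigma^{-1}]$-modules whose monodromy group is finite of order prime to $\Sigma$. For finite $L$ this holds by the definition of $\widehat M_\Sigma$, applied to twisted Eilenberg--MacLane spaces. For torsion $L$ it follows by filtered colimits. For rational $L$ both sides agree in degree $0$ and vanish above. The exact sequence $0\to L_{\mathrm{tors}}\to L\to L\otimes\bQ\to L\otimes\bQ/\bZ\to0$ gives the general case.

For the last assertion, \eqref{eq:sga} shows that $\widehat M_\Sigma$ is a point, where $\Sigma=\{p\}$, or $\Sigma=\emptyset$ if $p=0$.
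\end{proof}

The next lemma detects the failure of nullity with a single torsor.

\begin{lemma}\label{lem:detect}
Let $K$ be a truncated space that is not $p$-null. There are $m\geq0$ and $\alpha\colon B\bZ/p\to K^{S^m}$ with the following property. For every nontrivial $\bZ/p$-torsor $\chi$ on a normal integral qcqs scheme $M$, the section $\alpha\circ\chi\in K^{S^m}(M)$ is not constant.
\end{lemma}

\begin{proof}
Base $K$ in a component that is not $p$-null. Take $m$ maximal such that the base component of $L=\Omega^mK$ is not $p$-null. Then $B=\pi_2L$ has no $p$-torsion, and $\pi_nL$ is uniquely $p$-divisible for $n\geq3$. We construct $\alpha$ as a map to $L$. The fibration $L\to K^{S^m}\to K$ has a section, so $L\to K^{S^m}$ is injective on $\pi_1$ and split injective on $\pi_2$.

Suppose $B=pB$. Then $\pi_1L$ contains a copy of $\bZ/p$, and the obstructions to realizing it by a map $\alpha\colon B\bZ/p\to L$ vanish. The section $\alpha\circ\chi$ is nontrivial on $\pi_1M$, so it is not constant.

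Otherwise choose $0\ne e\in B/p$. Let $\beta$ be the Bockstein of $0\to B\xrightarrow{p}B\to B/p\to0$, and view $e$ as an element of $H^1(\bZ/p,B/p)$. The class $\beta(e)\colon B\bZ/p\to K(B,2)$ lifts to a map $\alpha$ into the universal cover of $L$. Suppose $\alpha\circ\chi$ were constant. Since $M$ is connected, its lift to the universal cover of $K^{S^m}$ would be constant too. Thus $\beta(e\chi)=0$, and $e\chi$ would lift to $H^1(M,B)$. But a class in $H^1(M,B)$ comes from a finite subgroup of $B$, and such a subgroup lies in $pB$. This contradicts $e\chi\neq0$.
\end{proof}

\subsection{Reduction to geometric points}

\begin{lemma}\label{lem:dev}
Let $S$ be qcqs. Suppose given sets of primes $\Sigma_x$ for $x\in S$, with $\Sigma_x\subset\Sigma_y$ whenever $y$ specializes to $x$. Let $\theta\colon\Phi\to\Psi$ be a map of left exact finitary functors from truncated sheaves to spaces. Assume that $\theta$ is an equivalence on $x_*K$ for every geometric point $x$ and every truncated $\Sigma_x$-null space $K$. Then $\theta$ is an equivalence on every truncated $F$ such that each $F_x$ is $\Sigma_x$-null.
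\end{lemma}

\begin{proof}
Call such sheaves $F$ admissible. Choose a finite affine open cover of $S$. Let $T$ be the spectrum of the product of the algebraic closures of the residue fields at all points of all its members. The map $g\colon T\to S$ is qcqs and surjective. Each point $t$ of $T$ has algebraically closed residue field, and is the limit of its clopen neighborhoods.

Let $F$ be admissible. For $V\subset T$ clopen, the assignment $V\mapsto\Phi((g|_V)_*(g|_V)^*F)$ takes finite disjoint unions to products, so it is a sheaf on the profinite set $T$. By continuity its stalk at $t$ is $\Phi(x_*F_x)$, where $x$ is a geometric point over $g(t)$. The same holds for $\Psi$. Hence $\theta$ is an equivalence on $g_*g^*F$.

The sheaf $g_*g^*F$ is again admissible. Indeed its stalk at $x$ is $F(T\times_SS_{(x)})$, and all stalks of $F$ on $S_{(x)}$ are $\Sigma_x$-null. Finally $F\to\operatorname{Tot}\,(g_*g^*)^{\bullet+1}F$ is an equivalence, because $g^*$ is conservative, preserves this totalization and splits it. Both $\Phi$ and $\Psi$ preserve the totalization.
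\end{proof}

\begin{lemma}\label{lem:point}
Let $t$ be a geometric point of $S$, let $K$ be a truncated $\cP_t$-null space, and let $X$ be smooth over $S$. Then $(t_*K)(X)\simeq K(X_t)$.
\end{lemma}

\begin{proof}
We compare the pullback of $t_*K$ to $X$ with the pushforward of $K$ from $X_t$. At a point $x$ over $s$, the map on stalks is $K(t\times_SS_{(s)})\to K(t\times_SX_{(x)})$. The scheme $t\times_SS_{(s)}$ is a profinite set of copies of $t$, and it is empty unless $t$ specializes to $s$. The fibers of $t\times_SX_{(x)}$ over it are Milnor fibers at $s$. Now apply Lemma \ref{lem:normal} and continuity.
\end{proof}

\begin{proposition}\label{prop:mild}
\begin{enumerate}
\item If $F$ is mild, then $F(X)\simeq F(\bA^1_X)$ for every $S$-scheme $X$. This applies to every truncated sheaf on a $\bQ$-scheme.
\item Let $S$ be strictly local with residue characteristic $p>0$, and put $U=S[1/p]$. Let $X'$ be a strict localization of a smooth $S$-scheme at a point of the closed fiber. If $G$ is a truncated sheaf on $U$ with $p$-null stalks, then $G(U)\simeq G(X'[1/p])$.
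\end{enumerate}
\end{proposition}

\begin{proof}
(1) Mildness is stable under pullback, so we may assume that $X=S$ is affine. By Lemma \ref{lem:dev} with $\Sigma_t=\cP_t$, we may assume that $F=t_*K$. Then $F(\bA^1_S)=K(\bA^1_t)=K$ by Lemmas \ref{lem:point} and \ref{lem:normal}.

(2) Use Lemma \ref{lem:dev} on $U$ with $\Sigma_t=\{p\}$. For $G=t_*K$, the same two lemmas and continuity give $G(X'[1/p])=K(X'\times_St)=K$.
\end{proof}

\section{\'Etale Cohomology and \texorpdfstring{$p$}{p}-adic Points}\label{sec:padic}

In this section $R$ is a strictly henselian local ring with residue characteristic $p>0$, and $U=\Spec R[1/p]$.

\subsection{Seminorms}
All seminorms are multiplicative and nonarchimedean, with $|p|=1/p$. Let $\cB$ be the set of seminorms on $R[1/p]$ that are $\le1$ on $R$. It is compact Hausdorff for pointwise convergence. The $p$-adic points of $\Spec R$ are the kernels of the elements of $\cB$.

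Let $W$ be a valuation ring in which $p$ is a nonzero nonunit. Then
\begin{equation}\label{eq:semi}
|b|=\inf\{p^{-m/n} : m\in\bZ,\ n\geq1,\ b^n\in p^mW\}
\end{equation}
is a seminorm on $W[1/p]$. It is $\leq1$ on $W$, and its kernel lies in $W$.

The \emph{support} of an abelian sheaf is the set of points with nonzero stalk.

\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item Every point of $U$ specializes to a $p$-adic point. If $R$ is Noetherian, every point of $U$ is $p$-adic.
\item Let $A$ be an abelian sheaf on $U$ generated by finitely many sections over affine \'etale $U$-schemes. There are closed subsets $U=Z_0\supset\dots\supset Z_r=\emptyset$ such that each $Z_i\setminus Z_{i+1}$ is contained in or disjoint from the support of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\mathfrak q\in U$, dominate $R/\mathfrak q$ by a valuation ring $W$ of its fraction field and use \eqref{eq:semi}. In the Noetherian case $W$ can be taken discrete.

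(2) The support of a section over $V$ is closed in $V$, and $V\to U$ is finite over each member of a finite partition of $U$ into locally closed subschemes. So the support of $A$ is a Boolean combination of finitely many closed sets $C_j$. List the atoms of the Boolean algebra they generate by increasing number of $C_j$ containing them. Removing the atoms in this order gives the $Z_i$.
\end{proof}

In general not every point of $U$ is $p$-adic. For instance, every $p$-adic point contains the ideal $\bigcap_np^nR$.

\subsection{A vanishing theorem}
The following statement is in the spirit of arc-descent \cite{BM}. We deduce it from Gabber's theorem \cite{Ga2}: if $(B,I)$ is a henselian pair, a torsion sheaf has the same cohomology on $\Spec B$ and on $\Spec B/I$.

\begin{proposition}\label{prop:van}
If a torsion abelian sheaf $A$ on $U$ vanishes at all $p$-adic points, then $R\Gamma(U,A)=0$.
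\end{proposition}

\begin{proof}
By a filtered colimit we may assume that $A$ is as in Lemma \ref{lem:strata}(2). We show that $R\Gamma(Z_i,A)\simeq R\Gamma(Z_{i+1},A)$. This is clear if $Z_i\setminus Z_{i+1}$ misses the support. Otherwise every $p$-adic point of $Z_i$ lies in $Z_{i+1}$. Write $Z_i=\Spec B$ and $Z_{i+1}=V(I)$. It suffices to show that $(B,I)$ is henselian.

Let $B^+$ be the integral closure of $R$ in $B$. We claim that $I\subset B^+$. Let $W$ be a valuation ring of a residue field of $B$ that contains the image of $R$. We must check that $I$ maps into $W$. The ring $B$ maps to $W[1/p]$, so this is clear if $p\in W^\times$. If not, the kernel of \eqref{eq:semi} is a $p$-adic point of $Z_i$. It therefore contains $I$, and the claim follows.

Thus $I=pI\subset pB^+$. Since $B^+$ is integral over $R$, the pair $(B^+,pB^+)$ is henselian, and so is $(B^+,I)$. Being henselian depends only on the nonunital ring $I$ \cite[\S1]{Ga1}, so $(B,I)$ is henselian.
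\end{proof}

\subsection{A non-vanishing theorem}
We shall construct a class as the trace of a Kummer class $(1+gt)^{1/p}$. For the class to exist, $g$ must be small everywhere. For it to be nonzero, a weighted sum of conjugates of $g$ must be fairly large somewhere. The next two lemmas reconcile these demands. The first is Bishop's peak point argument \cite{Bi}.

\begin{lemma}\label{lem:peak}
Let $Y\subset\cB$ be closed, and let $f\in R[1/p]$ be such that $|f|$ is not identically zero on $Y$. There is $y\in Y$ with $|f|_y\neq0$ and the following property. For every upper semicontinuous $\phi\colon Y\to[0,\infty)$ with $\phi(y)>0$, and every $\delta>1$, there is $b\in R[1/p]$ with
\[
|b|_w\,\phi(w)<\delta\,|b|_y\,\phi(y)\qquad\text{for all }w\in Y.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions $w\mapsto c|b|_w$ with $c>0$ and $b\in R[1/p]$. Call a nonempty closed set $E\subset Y$ \emph{good} if the following holds: whenever $\phi\geq0$ is upper semicontinuous on $Y$ and $\phi<1$ on $E$, there is $h\in\mathcal F$ with $h=1$ on $E$ and $h\phi<1$ on $Y$.

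The set $Y$ is good. The intersection of a chain of good sets is good: if the open set $\{\phi<1\}$ contains the intersection, it contains a member of the chain.

Suppose $E$ is good and $e\in\mathcal F$ has maximum $1$ on $E$. Then $E'=E\cap\{e=1\}$ is good. Indeed, if $\phi<1$ on $E'$, the increasing open subsets $E\cap\{e^n\phi<1\}$ cover $E$. So $e^n\phi<1$ on $E$ for some $n$. Choose $h$ for $e^n\phi$; then $he^n$ works for $\phi$.

In particular the set where $|f|$ attains its maximum is good. By Zorn's lemma it contains a minimal good set. Every function in $\mathcal F$ is constant on this set, so it is a single point $y$. Apply its goodness to $\phi/(\delta\phi(y))$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $L/K$ be a finite Galois extension, and let $|\cdot|$ be a nonarchimedean absolute value on $L$ with $|p|=1/p$. The wild inertia group
\[
P=\{\gamma\in\Gal(L/K) : |\gamma b-b|<|b|\text{ for all }b\in L^\times\}
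\]
is a $p$-group. Let $K'=L^P$, and let $n_\tau$ be integers indexed by the $K$-embeddings $\tau\colon K'\to L$, with $n_\tau=1$ for the inclusion. Then there is $b\in K'^\times$ with
\begin{equation}\label{eq:nocancel}
\Bigl|\sum_\tau n_\tau\,\tau b\Bigr|=\max_\tau|\tau b|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\gamma\in P$ has order $m>1$ prime to $p$, and take $b=\gamma c-c\neq0$. Then $\sum_{i<m}\gamma^ib$ is zero but has absolute value $|b|$. So $P$ is a $p$-group.

Let $D$ be the set of embeddings $\tau$ that preserve the absolute value. For $\tau\in D$, let $\chi_\tau(b)$ be the residue class of $\tau b/b$. This is a character of $K'^\times$. We claim that it is nontrivial unless $\tau$ is the inclusion.

Extend $\tau$ to $\gamma\in\Gal(L/K)\setminus P$. The group $P$ preserves $|\cdot|$, so $|\cdot|$ is the only extension to $L$ of its restriction to $K'$. Hence $\gamma$ preserves $|\cdot|$. Choose $c\in L^\times$ such that $\gamma c/c$ has residue class $u\neq1$. The norm $N_{L/K'}(c)$ is $c^{|P|}$ times a unit with residue class $1$. So $\chi_\tau(N_{L/K'}(c))=u^{|P|}$. This is not $1$, as the residue characteristic is $p$. The claim follows.

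By linear independence of characters, there is $b$ with $\sum_{\tau\in D}n_\tau\chi_\tau(b)\neq0$. By weak approximation, choose $b'\in K'$ with $|b'-b|<|b|$ and with $|\tau b'|<|b|$ for all $\tau\notin D$. Then $b'$ satisfies \eqref{eq:nocancel}.
\end{proof}

\begin{theorem}\label{thm:nonvan}
Let $A$ be an abelian sheaf on $\Spec R$. If the stalk of $A$ at some $p$-adic point has an element of order $p$, then $H^2(\bA^1_R,A)\neq0$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of a point.} Choose a subsheaf $A'\subset A[p]|_U$ that is generated by one section over an affine \'etale $U$-scheme and is nonzero at a $p$-adic point. Its stalks are finite. Let $E\subset\cB$ be the nonempty set of seminorms whose kernel is in the support of $A'$.

Take closed sets $Z_i$ for $A'$ as in Lemma \ref{lem:strata}(2). Let $i$ be the largest index such that all these kernels lie in $Z_i$. One of them lies in $Z_i\setminus Z_{i+1}$, so this stratum is contained in the support. Choose $f\in R[1/p]$ that vanishes on $Z_{i+1}$ but not at that kernel. Let $Y\subset\cB$ be the closed set of seminorms with kernel in $Z_i$. Then
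\[
\emptyset\neq\{w\in Y:|f|_w\neq0\}\subset E\subset Y.
\]
Let $y\in E$ be the point given by Lemma \ref{lem:peak}, let $x\in U$ be its kernel, and put $K=k(x)$. Embed the valued field $K$ in a complete algebraically closed field $C$, with valuation ring $W$. We take stalks at $x$ with respect to $C$.

\emph{Step 2: choice of a section.} The group $N=\Hom(\mu_p(C),A'_x)$ is a nonzero finite $\bF_p$-vector space. The Galois group of $K$ acts on it through $\Gal(L/K)$ for some finite Galois extension $L\subset C$. Let $P$ and $K'$ be as in Lemma \ref{lem:field}. As $P$ is a $p$-group, it fixes a nonzero $\sigma\in N$.

Each embedding $\tau$ of $K'$ gives a conjugate $\sigma_\tau\in N$. Choose a linear form $\lambda\colon N\to\bF_p$ with $\lambda(\sigma)=1$, and let $n_\tau\in\{0,\dots,p-1\}$ represent $\lambda(\sigma_\tau)$. Take $b\in K'^\times$ satisfying \eqref{eq:nocancel}.

Spread $\sigma$ out to a homomorphism $\mu_p\to A'|_V$, where $V\to U$ is affine and \'etale with fiber $v=\Spec K'$ over $x$. Let $Z\subset V$ be the closed set where this homomorphism is nonzero, with its reduced structure. It contains $v$. By Zariski's Main Theorem, $Z\to U$ factors as an open immersion $u\colon Z\to\overline Z$ followed by a finite map $q\colon\overline Z\to U$. On $V$, the homomorphism $\sigma$ factors through the pushforward of $\mu_p|_Z$. By adjunction for $V\to U$ we obtain a map
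\[
\operatorname{tr}\colon q_*u_!\mu_p\longrightarrow A',
\]
whose stalk at $x$ is $\sum_\tau\sigma_\tau\colon\bigoplus_\tau\mu_p(C)\to A'_x$.

\emph{Step 3: choice of a function.} Let $J\subset\mathcal O(\overline Z)$ be the ideal of $\overline Z\setminus Z$. The map $J\otimes_{R[1/p]}K\to K'$ is surjective. So there is $g\in J$ with $g(v)\in K^\times b$. Put $g_\tau=\tau(g(v))$.

For $w\in\cB$, let $\phi(w)$ be the maximum of $|g|$ over the seminorms on $\mathcal O(\overline Z)$ that extend $w$, or $0$ if there are none. As $q$ is finite, the seminorms on $\mathcal O(\overline Z)$ lying over $\cB$ form a compact space. Hence $\phi$ is upper semicontinuous. It vanishes outside $E$, since $g$ vanishes outside $Z$. Also $\phi(y)=\max|g_\tau|>0$.

By Lemma \ref{lem:peak}, after multiplying $g$ by an element of $R[1/p]$ we have $\phi<p^{1/p}\phi(y)$ on $\cB$. After multiplying $g$ by a power of $p$, we also have $\phi(y)=p^{-e}$ with $1/p\leq e<1+1/p$. These changes preserve \eqref{eq:nocancel} for $g(v)$. Setting $c=\sum n_\tau g_\tau$, we get
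\begin{equation}\label{eq:bounds}
\phi<1\text{ on }\cB,\qquad |c|=\max_\tau|g_\tau|=p^{-e},\qquad 0<e<1+\tfrac1{p-1}.
\end{equation}

\emph{Step 4: the class.} Let $t$ be the coordinate on $\bA^1$. Let $D\subset\bA^1_U$ be the image of the closed subscheme $\{1+gt=0\}\subset\bA^1_{\overline Z}$. It is closed in $\bA^1_U$, and we claim that it is closed in $\bA^1_R$.

If not, the image of some point of $\{1+gt=0\}$ specializes to characteristic $p$. The residue field of this point then has a valuation ring $W'$ that contains the image of $R[t]$ and in which $p$ is not a unit. By integrality $\mathcal O(\overline Z)$ maps to $W'[1/p]$. Now \eqref{eq:semi} gives a seminorm over $\cB$ with $|t|\le1$ and $|gt|=1$. This contradicts $\phi<1$.

Let $O=\bA^1_R\setminus D$. On $O_U\times_U\overline Z$ the function $1+gt$ is a unit, and it equals $1$ over $\overline Z\setminus Z$. Its Kummer torsor is therefore trivialized there, and it defines a class in
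\[
H^1(O_U\times_U\overline Z,u_!\mu_p)=H^1(O_U,q_*u_!\mu_p).
\]
Let $\kappa\in H^1(O_U,A)$ be its image under $\operatorname{tr}$.

\emph{Step 5: non-vanishing.} Suppose that $H^2(\bA^1_R,A)=0$. By the Mayer--Vietoris sequence for $\bA^1_R=O\cup\bA^1_U$, we have $\kappa=\kappa_1+\kappa_2$ with $\kappa_1\in H^1(O,A)$ and $\kappa_2\in H^1(\bA^1_U,A)$.

The ring $W[[t]]$ is strictly henselian with residue characteristic $p$. So its spectrum maps to $O$, and $\kappa_1$ vanishes on it. The class $\kappa_2$ vanishes on $\bA^1_C$ by Proposition \ref{prop:mild}(1). Hence $\kappa$ vanishes on $\Delta=\Spec W[[t]][1/p]$.

On the connected $C$-scheme $\Delta$, the sheaves $A'\subset A$ are constant. So $H^1(\Delta,A')\to H^1(\Delta,A)$ is injective. Applying $\lambda\colon A'_x=N\otimes\mu_p\to\mu_p$, we conclude that
\[
h=\prod_\tau(1+g_\tau t)^{n_\tau}
\]
is a $p$-th power in $W[[t]][1/p]$.

By \eqref{eq:bounds} we can write $h=1+cz$ with $z\in t+t^2W[[t]]$, so that $W[[t]]=W[[z]]$. Up to a root of unity, the only $p$-th root of $h$ in $C[[z]]$ is $\sum_k\binom{1/p}{k}c^kz^k$. Its $k$-th coefficient has absolute value $p^{\,k+v_p(k!)-ke}$. Since $v_p(k!)/k\to1/(p-1)$, these values are unbounded by \eqref{eq:bounds}. So the root is not in $W[[z]][1/p]$, a contradiction.
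\end{proof}

\section{The Target of the Realization Functor}\label{sec:target}

\subsection{The \texorpdfstring{$p$}{p}-primary part of a sheaf}
In this subsection $S$ is strictly local with residue characteristic $p>0$, and $j\colon U=S[1/p]\to S$ is the inclusion. All residue characteristics of $S$ are $0$ or $p$, so a truncated sheaf with $p$-null stalks is mild. We fix a pointed truncated sheaf $(F,a)$ on $S$.

\begin{construction}\label{con:flat}
Define pointed truncated sheaves by the fiber sequences
\begin{equation}\label{eq:three}
F_1\to F\to\tau_{\le1}F,\qquad F_2\to F_1\to F_1[1/p],\qquad F^\flat\to F_2\to\tau_{\le1}F_2 .
\end{equation}
Here $F_1[1/p]$ is the sheafification of the sectionwise localization away from $p$ of the simply connected cover. In each sequence, the loop sheaf of the base has $p$-null stalks.

The sheaf $F^\flat$ is simply connected. For $n\geq2$, the sheaf $\pi_nF^\flat$ is an extension of the kernel of $\pi_nF\to\pi_nF[1/p]$ by the cokernel of $\pi_{n+1}F\to\pi_{n+1}F[1/p]$. So it is $p$-power torsion, and
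\[
F^\flat_x\text{ is contractible}\iff\Omega_aF_x\text{ is $p$-null}.
\]
\end{construction}

\begin{lemma}\label{lem:H}
Suppose that $\Omega_aF_x$ is $p$-null at every $p$-adic point $x$. Let $H=\fib(F\to j_*j^*F)$. Then $\Omega_aF(U)$ is $p$-null, and for every smooth $S$-scheme $X$
\[
H(X)\simeq\fib\bigl(F(X)\to F(X[1/p])\bigr).
\]
\end{lemma}

\begin{proof}
Morphisms of schemes preserve $p$-adic points. So Proposition \ref{prop:van} and induction on the Postnikov tower give
\begin{equation}\label{eq:flatvan}
F^\flat(T[1/p])\simeq *
\end{equation}
for every strictly local $S$-scheme $T$ with residue characteristic $p$. Applying $\Map_*(\bM_p,\Omega(-)(U))$ to \eqref{eq:three} now gives the first assertion.

For the second, compare the pullback of $H$ to $X$ with the sheaf $V\mapsto\fib(F(V)\to F(V[1/p]))$ on $X$. At points of characteristic $0$ both stalks are contractible. Let $X'$ be the strict localization at a point of characteristic $p$. After localizing $S$, we may assume that this point lies in the closed fiber, so that $F(X')=F(S)$. It suffices to show that $\Theta(F)$ is contractible, where
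\[
\Theta(G)=\fib\bigl(G(U)\to G(X'[1/p])\bigr)
\]
for a pointed truncated sheaf $G$.

The scheme $X'$ is a limit of smooth affine $S$-schemes with nonempty closed fiber, and each of these has a section. So $G(U)\to G(X'[1/p])$ is always injective on $\pi_0$. By Proposition \ref{prop:mild}(2), it follows that $\Theta(G)$ is contractible whenever $\Omega G$ has $p$-null stalks. Since $\Theta$ is left exact, \eqref{eq:three} gives $\Theta(F)\simeq\Theta(F^\flat)$. This is contractible by \eqref{eq:flatvan}.
\end{proof}

\begin{proposition}\label{prop:B}
Suppose that $F(S')\simeq F(\bA^1_{S'})$ for every strict localization $S'$ of $S$. Then $\Omega_aF_x$ is $p$-null at every point $x$ that is $p$-adic or has characteristic $p$.
\end{proposition}

\begin{proof}
Call a pointed truncated sheaf $G$ \emph{acyclic} if, for every $S'$, the restriction $G(\bA^1_{S'})\to G(S')$ to the zero section has contractible fiber over the base point. Mild sheaves are acyclic. In a fiber sequence with acyclic base, the fiber is acyclic if and only if the total space is.

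In particular, suppose $G'\to G\to B$ is a fiber sequence with $G$ acyclic and $\Omega B$ mild. The sequence $\Omega B\to G'\to G$ shows that $G'$ is acyclic. Hence $F^\flat$ is acyclic, and so is the simply connected cover of any acyclic sheaf.

It remains to prove the following. Let $G$ be acyclic, simply connected and $n$-truncated, with $p$-power torsion homotopy sheaves. Then $G$ has contractible stalks at all $p$-adic points and all points of characteristic $p$. We argue by induction on $n$, and may assume $n\geq2$. Let $A=\pi_nG$.

The sheaf $K(A,2)$ is the simply connected cover of $\Omega^{n-2}G$, so it is acyclic. That is,
\[
H^1(\bA^1_{S'},A)=H^2(\bA^1_{S'},A)=0\qquad\text{for all }S'.
\]
By Theorem \ref{thm:nonvan}, $A$ vanishes at all $p$-adic points.

Let $S'=S_{(s')}$ with $s'$ of characteristic $p$, and suppose that $\sigma\in A_{s'}=A(S')$ has order $p$. Its support $Z\subset S'$ is closed and has no $p$-adic point. By Lemma \ref{lem:strata}(1), the reduced scheme $Z$ is an $\bF_p$-scheme. Push the torsor $z^p-z=t$ on $\bA^1_Z$ forward along $\sigma$. This gives a class in $H^1(\bA^1_{S'},A)$ whose restriction to $\bA^1_{s'}$ is the nonzero homomorphism $\pi_1(\bA^1_{s'})\twoheadrightarrow\bZ/p\hookrightarrow A_{s'}$. This is a contradiction, so $A$ vanishes in characteristic $p$.

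Now apply Proposition \ref{prop:van} to the strict localizations of $\bA^1_{S'}$. It shows that $A$ on $\bA^1_{S'}$ is the derived pushforward of its restriction to $\bA^1_{S'[1/p]}$. By Propositions \ref{prop:mild}(1) and \ref{prop:van},
\[
R\Gamma(\bA^1_{S'},A)=R\Gamma(\bA^1_{S'[1/p]},A)=R\Gamma(S'[1/p],A)=0 .
\]
Strict localizations at points of characteristic $0$ are covered by Proposition \ref{prop:mild}(1). So $K(A,n+1)$ is acyclic. Since $G$ is simply connected, there is a fiber sequence $G\to\tau_{\le n-1}G\to K(A,n+1)$ \cite[\S7.2.2]{HTT}. Hence $\tau_{\le n-1}G$ is acyclic, and the induction is complete.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
\emph{Necessity.} Let $F\in S_{\bA^1}$ be truncated. By continuity, $F(S')\simeq F(\bA^1_{S'})$ for every strict localization $S'$ of $S$. Replace $S$ by $S_{(s)}$. Proposition \ref{prop:B} gives (B).

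Let $H$ be as in Lemma \ref{lem:H}. That lemma, together with $F(S)\simeq F(\bA^1_S)$ and $F(U)\simeq F(\bA^1_U)$, gives $H(S)\simeq H(\bA^1_S)$. As $H$ is contractible on $U$, it is pushed forward from $S_0=S\otimes\bF_p$. Therefore
\[
H_s^{S^m}\simeq H^{S^m}(\bA^1_{S_0})\qquad\text{for all }m.
\]
A map $\alpha\colon B\bZ/p\to H_s^{S^m}$ is the same as a map of sheaves $B\bZ/p\to H^{S^m}$ on $S$. Let $\chi$ be the torsor $z^p-z=t$ on $\bA^1_{S_0}$. By the displayed equivalence, $\alpha\circ\chi$ is constant on $\bA^1_s$. By Lemma \ref{lem:detect}, $H_s$ is $p$-null. This is (A).

\emph{Sufficiency.} Assume (A) and (B). Checking on stalks, it suffices to prove that $F(X')\simeq F(\bA^1_{X'})$ for every strict localization $X'$ of a smooth $S$-scheme. If $X'$ has residue characteristic $0$, use Proposition \ref{prop:mild}(1).

Otherwise we may assume that $S$ is strictly local with residue characteristic $p$ and that $X'\to S$ is local. Fix $a\in F(X')=F(S)$ and form $H$. By (A) its stalks are $p$-null, so it is mild. By Lemma \ref{lem:H} and continuity, the zero section gives a map of fiber sequences
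\[
\begin{array}{ccccc}
H(\bA^1_{X'})&\longrightarrow&F(\bA^1_{X'})&\longrightarrow&F(\bA^1_{X'[1/p]})\\
\downarrow&&\downarrow&&\downarrow\\
H(X')&\longrightarrow&F(X')&\longrightarrow&F(X'[1/p]).
\end{array}
\]
The outer vertical maps are equivalences by Proposition \ref{prop:mild}(1). So the middle map has contractible fiber over $a$. As $a$ was arbitrary, it is an equivalence.
\end{proof}

\subsection{Objects of \texorpdfstring{$S_{\bA^1}$}{the target}}

\begin{corollary}\label{cor:const}
A truncated constant sheaf $K$ lies in $S_{\bA^1}$ if and only if the following two conditions hold.
\begin{enumerate}
\item All loop spaces of $K$ are $p$-null for every residue characteristic $p$ of $S$.
\item $K$ is $p$-null whenever a generic point of $S$ has characteristic $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $s$ have characteristic $p>0$, and put $U=S_{(s)}[1/p]$. If $U$ is empty, the conditions at $s$ say that $K$ is $p$-null. Such an $s$ exists exactly when a generic point has characteristic $p$.

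If $U$ is nonempty, it contains a $p$-adic point, so (B) says that the loop spaces of $K$ are $p$-null. A point of $U$ gives a retraction of $K\to K(U)$. So the fiber in (A) is $\fib((\Omega K)(U)\to\Omega K)$, and (A) follows from (B).
\end{proof}

\begin{remark}
In particular $B\bZ/p$ lies in $S_{\bA^1}$ for $S=\Spec\bZ$, although it is not invariant on $\bF_p$-schemes. So \cite[Proposition 4.33]{CE}, which identifies invariance on smooth schemes with invariance on all schemes of finite type, fails in mixed characteristic. The existence of $\Et^S_{\bA^1}$ is not affected, since it needs only smooth schemes. The next corollary classifies the stronger notion.
\end{remark}

\begin{corollary}\label{cor:univ}
For a truncated sheaf $F$ the following are equivalent.
\begin{enumerate}
\item $F(X)\simeq F(\bA^1_X)$ for every $S$-scheme $X$.
\item The same holds for every $X$ locally of finite type over $S$.
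\item Condition \textup{(B)} holds, and $F_s$ is $p$-null at every point $s$ of characteristic $p>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
To see that (2) implies (3), apply Theorem \ref{thm:main1} to $S$ and to each $S\otimes\bF_p$. Condition (3) is stable under pullback, so it remains to see that it implies (A). There is a fiber sequence $\Omega_aF(U)\to H_s\to F_s$, whose outer terms are $p$-null by Lemma \ref{lem:H} and (3). So $\Map_*(\bM_p,H_s)$ is contractible. Every base point of a fiber in (A) arises in this way from some $a$.
\end{proof}

\begin{corollary}\label{cor:ab}
For an abelian sheaf $A$ on $S$ the following are equivalent.
\begin{enumerate}
\item $H^i(-,A)$ is $\bA^1$-invariant on smooth $S$-schemes for $i\leq3$.
\item For every prime $p$, the stalks of $A$ at $p$-adic points and at points of characteristic $p$ are uniquely $p$-divisible.
\item $H^i(-,A)$ is $\bA^1$-invariant on all $S$-schemes for all $i$.
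\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:B} to $K(A,3)$, and Corollary \ref{cor:univ} to each $K(A,n)$.
\end{proof}

By Corollary \ref{cor:const}, the sheaf $\bZ$ on $\Spec\bZ$ satisfies (1) for $i\le2$ but not for $i=3$.

\subsection{Sheaves that are not truncated}\label{subsec:untrunc}
Recall that a presheaf on finite \'etale schemes over a field is a sheaf if and only if it takes finite disjoint unions to products and satisfies finite Galois descent.

\begin{example}
Let $k=\overline\bF_p$ and let $K$ be a finite complex. On \'etale schemes over a smooth connected $k$-scheme $X$, consider the presheaf $V\mapsto K^{\pi_0V}$. It is the pushforward of the presheaf with the same formula on the generic point. The latter satisfies Galois descent, because $K\simeq K^{BG}$ for finite groups $G$ by Miller's theorem \cite{Mi}. So our presheaf is a sheaf.

It is also the sheafification of the constant presheaf for disjoint unions, so it is the constant sheaf. Thus $K(X)=K=K(\bA^1_X)$. The sheaf $S^2$ is therefore invariant, although it violates (A).
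\end{example}

\begin{example}
The constant sheaf $K=\Omega^\infty(KU/2)$ is not invariant over $\bC$, although (A) and (B) are vacuous. The use of Tate vanishing below follows the construction of non-hypercomplete sheaves in \cite[\S4]{CM}.

Let $L_1,L_2$ be the coordinate characters of $(\bZ/2)^2$. The virtual representation $(L_1-1)(L_2-1)$ gives a map $B(\bZ/2)^2\to K$ that is null on each factor. Composing with the torsor $(\sqrt t,\sqrt{1-t})$ gives a section $\xi\in K(\bA^1\setminus\{0,1\})$. On a Nisnevich neighborhood of $0$, or of $1$, one of the two square roots exists. So $\xi$ is null on the punctured neighborhood, and it extends to $\bA^1$ by Nisnevich excision.

Suppose $K$ were invariant. Then $\xi$ would be constant, and hence null, since it is null at geometric points. We show that it is not null at the generic point.

Let $G$ be the absolute Galois group of $\bC(t)$. For a finite $G$-set $T$, put
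\[
\mathcal G(T)=\Omega^\infty\colim_N\,(KU/2)^{T_{h(G/N)}},
\]
where $N$ runs over the open normal subgroups acting trivially on $T$. For a finite group $Q$, the Tate spectrum $KU^{tQ}$ is rational \cite{GM}. So $(E/2)^{hQ}\simeq(E/2)_{hQ}$ for $KU$-modules $E$ with $Q$-action, and this functor preserves colimits. Hence $\mathcal G$ satisfies Galois descent. It is therefore a sheaf, and it receives a map from the constant sheaf $K$.

It now suffices to see that $\xi$ is nonzero in $(KU/2)^0(B(G/N))$ for all small $N$. A Sylow $2$-subgroup $Q$ of $G/N$ surjects onto $(\bZ/2)^2$. By Atiyah's completion theorem \cite{At}, the representation ring modulo $2$ is $R(Q)/2=KU^0(BQ)/2$, and this injects into $(KU/2)^0(BQ)$. In $R(Q)/2$ the class $\xi$ is a sum of four distinct irreducible characters, so it is nonzero.
\end{example}

\section{The K\"unneth Formula}\label{sec:kunneth}

In this section $S$ is qcqs, and smooth $S$-schemes are finitely presented.

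\subsection{Pro-constructibility}
A sheaf is \emph{constructible} if it is locally constant with $\pi$-finite stalks on each member of a finite partition of $S$ into constructible locally closed subschemes. These are the truncated coherent objects of $\Shv(S_\et)$ \cite[\S9.5]{BGH}. They are closed under finite limits, and $\Map(A,-)$ is finitary for constructible $A$ \cite[\S A.2.3]{SAG}. Let $S^c_\mild$ be the category of mild constructible sheaves.

\begin{lemma}\label{lem:ind}
Let $x$ be a geometric point and $K$ a $\pi$-finite $\cP_x$-null space. Then $x_*K$ is a filtered colimit of uniformly truncated objects of $S^c_\mild$.
\end{lemma}

\begin{proof}
Let $\nu\colon Z\to S$ be the normalization of $S$ in $x$. The local rings of $Z$ are strictly henselian domains with algebraically closed fraction field. So $x_*K=\nu_*K$. Write $Z=\lim Z_i$ with $\nu_i\colon Z_i\to S$ finite and finitely presented. Then $\nu_*K=\colim\nu_{i*}K$ by continuity. Each $\nu_{i*}K$ is constructible. Its stalks are finite powers of $K$, and are contractible outside the closed set $\nu_i(Z_i)$.

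Let $n$ be the product of the orders of all homotopy groups $\pi_k$, $k\geq1$, of the components of $K$. It is invertible on $Z$, hence on $Z_i$ for large $i$. For such $i$ the sheaf $\nu_{i*}K$ is mild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}\textup{(1)} and \textup{(2)}]
Let $P(X)\in\Pro(S^c_\mild)$ corepresent $A\mapsto A(X)$. For all truncated $F$ there is a natural map
\[
\theta_F\colon\Map(P(X),F)\longrightarrow F(X),
\]
and both sides are left exact and finitary in $F$.

Fix $x$, and write $\widehat X_x$ for the profinite homotopy type of $X_x$ completed away from $\cP_x$. Let $K$ be truncated and $\cP_x$-null. By Lemmas \ref{lem:point} and \ref{lem:normal}, $\theta_{x_*K}$ is the map
\[
\Map(P(X)_x,K)\longrightarrow K(X_x)=\Map(\widehat X_x,K)
\]
induced by the canonical map $\widehat X_x\to P(X)_x$.

If $K$ is $\pi$-finite, this is an equivalence by Lemma \ref{lem:ind}. Both $\widehat X_x$ and $P(X)_x$ are pro-objects in $\pi$-finite $\cP_x$-null spaces, so $\widehat X_x\simeq P(X)_x$. Hence $\theta_{x_*K}$ is an equivalence for every $K$ as above. By Lemma \ref{lem:dev}, $\theta_F$ is an equivalence for every mild $F$. Thus $\Et_{S_\mild}(X)\simeq P(X)$, which proves (1).

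Lemma \ref{lem:dev} also shows that a map in $\Pro(S^c_\mild)$ is an equivalence if it is so on stalks. For (2) it therefore suffices to treat the geometric fibers. Write $\widehat X_x=\lim A_i$ and $\widehat Y_x=\lim B_j$, and let $K$ be $\pi$-finite and $\cP_x$-null. Each $K^{B_j}$ is again $\pi$-finite and $\cP_x$-null.

By \cite[Theorem 0.1]{HHW}, pushforward along a map of qcqs schemes commutes with smooth base change for constructible sheaves whose homotopy groups have order invertible on the base. Apply this to $K$ on $Y_x\to x$ and to the smooth map $X_x\to x$. We get
\[
K(X_x\times_xY_x)\simeq\bigl(K(Y_x)\bigr)(X_x)\simeq\colim_jK^{B_j}(X_x)\simeq\colim_{i,j}\Map(A_i\times B_j,K).
\]
This is the K\"unneth formula on the stalk at $x$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thm:main2}\textup{(3)}]
Let $s$ be a geometric point of characteristic $p>0$, and put $S'=S_{(s)}$. We must show that every truncated $F\in\cC$ has $p$-null stalks on $S'$.

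\emph{Step 1: a consequence of the K\"unneth formula.} Let $X'$ and $Y'$ be strict localizations of smooth $S$-schemes, equipped with $S$-morphisms to $S'$, with $X'\to S'$ local. Put $T=X'\times_{S'}Y'$. We claim that for truncated $G\in\cC$, every section of $G$ on $T$ comes from $Y'$.

By continuity the section is defined on some $X_1\times_{S_1}Y_1$. Here $S_1$ is an affine \'etale neighborhood of $s$, and $X_1,Y_1$ are affine and smooth over $S_1$. This scheme is open and closed in $X_1\times_SY_1$. So the section extends to a section of $G\sqcup*$ on $X_1\times_SY_1$.

By the K\"unneth formula the extension has the form $\mu(a,b)$, where $a\in A(X_1)$, $b\in B(Y_1)$ and $\mu\colon A\times B\to G\sqcup*$. We may replace $A$ and $B$ by truncations. Then $A(X')=A(S')$, so on $T$ both $a$ and $b$ come from $Y'$. Hence our section comes from $(G\sqcup*)(Y')$. It comes from $G(Y')$ because $Y'$ is connected and $T$ is nonempty. This proves the claim. We apply it to $G=F^{S^m}$.

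\emph{Step 2: points of characteristic $0$.} Let $t$ be a geometric point of $S'[1/p]$. Take $Y'=S'_{(t)}$, and let $X'$ be the strict localization of $\mathbb G_m$ at the point $u=1$ over $s$. Since $\mu_p\cong\bZ/p$ on $Y'$, the $p$-th roots of $u$ form a $\bZ/p$-torsor $\chi$ on $T$.

We check that $\chi$ is nontrivial on the Milnor fiber $M=X'\times_{S'}t$. Let $\overline R$ be the integral closure of $\mathcal O(S')$ in $k(t)$. The ring $\mathcal O(X')\otimes_{\mathcal O(S')}\overline R$ is ind-smooth over $\overline R$ with generic fiber $M$, so it is a normal domain. A $p$-th root of $u$ on $M$ would lie in this ring. Reducing modulo the maximal ideal of $\overline R$, we would get $du=0$ in a nonzero ind-\'etale algebra over $\overline{k(s)}[u^{\pm1}]$. This is impossible.

For any $\alpha\colon B\bZ/p\to F_t^{S^m}=G(Y')$, the section $\alpha\circ\chi$ is defined on $T$. By Step 1 it is constant on $M$. By Lemma \ref{lem:detect}, $F_t$ is $p$-null.

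\emph{Step 3: points of characteristic $p$.} As $s$ is arbitrary, it suffices to treat $F_s$. Let $X'$ and $Y'$ be strict localizations of $\bA^1_{S'}$ at the generic point of the closed fiber, with coordinates $u$ and $v$. Let $\chi$ be the torsor $z^p-z=uv$ on $T_0=T\otimes\bF_p$. Let $k$ be the residue field of $S'$. The closed fiber of $T$ is
\[
M=\Spec\bigl(k(u)^{\mathrm{sep}}\otimes_kk(v)^{\mathrm{sep}}\bigr)=\lim C_1\times_kC_2,
\]
where $C_1$ and $C_2$ are connected affine curves \'etale over $\bA^1_k$. So $M$ is normal and integral.

Suppose $\chi$ were trivial on some $C_1\times_kC_2$. Specializing at $k$-points of $C_2$, we see that $k(C_1)$ would split the torsors $z^p-z=cu$ for infinitely many $c\in k$. These are distinct classes over $k(u)$, and a finite extension splits only finitely many classes. So $\chi$ is nontrivial on $M$.

Let $\alpha\colon B\bZ/p\to F_s^{S^m}=G(S')$, and let $j\colon S'[1/p]\to S'$ be the inclusion. By Step 2 the truncated space $G(S'[1/p])$ is $p$-null. By obstruction theory, every map to it from $B\bZ/p$ is null-homotopic. So $\alpha$ factors through $H(S')$, where $H$ is the fiber of $G\to j_*j^*G$ over some global section.

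The sheaf $H$ is contractible on $S'[1/p]$, so $H(T)=H(T_0)$. Thus $\alpha\circ\chi\in G(T_0)$ extends to $T$. By Step 1 it is constant on $M$. By Lemma \ref{lem:detect}, $F_s$ is $p$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}\textup{(4)}]
Suppose that a point of characteristic $0$ specializes to characteristic $p$. Let $F$ be the sheaf that equals $B\bZ/p$ on $S[1/p]$ and has empty stalks elsewhere. It lies in $S_{\bA^1}$, and even satisfies Corollary \ref{cor:univ}, but it is not mild. Both $S_{\bA^1}$ and its truncated part are closed under finite limits and finite coproducts. By (3), the K\"unneth formula fails for $\Et^S_{\bA^1}$ and for its protruncation.

Suppose that there is no such specialization. Then $S_{(s)}[1/p]$ is empty for every $s$ of characteristic $p$. By Theorem \ref{thm:main1}, the truncated objects of $S_{\bA^1}$ are exactly the mild sheaves. So the K\"unneth formula holds by (2).

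In this case each $V(p)\subset S$ is constructible and stable under generization, hence open. A truncated sheaf $F$ is mild exactly when $F\to F^{\bM_p}$ is an equivalence over $V(p)$ for all $p$. This property passes to the internal mapping sheaves $F^B$. For $P,Q\in\Pro(S_\mild)$ with $Q=\lim B_j$, we have
\[
\Map(P\times Q,F)=\colim_j\Map(P,F^{B_j}).
\]
Hence products in $\Pro(S_\mild)$ preserve finite colimits in each variable. The same is true in $\Spc(S)$. Compact motivic spaces are generated by smooth schemes under finite colimits and retracts, so the K\"unneth formula extends to them.
\end{proof}

\end{document}
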